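\documentclass{amsart}
\usepackage{amsmath,amssymb,longtable}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\BP}{{\mathbf P}}
\newcommand{\BA}{{\mathbf A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\fd}{{\mathfrak d}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]

\begin{document}
\addtocounter{section}{-1}

\title[Halphen pencils and Painlev\'e equations]{Halphen pencils and Painlev\'e equations\\ in positive characteristic}
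\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each of the eight types of Painlev\'e equations in characteristic $p$ (with $p\neq2$ for four of the types), we give a closed formula for a first integral $J$ whose Hamiltonian vector field is, up to sign, the $p$-curvature of the equation. For all values of the parameters, $J$ defines a Halphen pencil of index $p$ on the space of initial conditions. We determine when this pencil has reducible members, and so prove the conjecture of Joshi and Roffelsen that reducible level curves come only from Riccati equations. We also show that for $p\geq5$ a Painlev\'e equation has at most six Laurent series solutions at a given point, all of them algebraic, unless it is $P_{VI}$ with parameters in $\F_p$. The case of $P_I$ is worked out for small primes.
\end{abstract}
\maketitle

\section{Introduction}

Over $\C$, a Painlev\'e equation has no non-constant rational first integral. It is a regular vector field on a family of open surfaces $U=S-Y$, Okamoto's spaces of initial conditions \cite{O1}, where $S$ is a rational surface and $Y$ is an anti-canonical divisor. The divisor $Y$ has the shape of a singular fiber of an elliptic surface, but no multiple of it moves.

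In characteristic $p$ the situation is different. Joshi and Roffelsen \cite{JR2} constructed for every prime $p$ a polynomial first integral $\cI_p$ of $P_{IV}$, as the trace of a product of $p$ matrices from a difference Lax pair. They showed that Riccati reductions at special parameter values give reducible level curves of $\cI_p$, and conjectured that reducible level curves arise in no other way. Joshi, Lasic Latimer and Roffelsen \cite{JLR} extended the construction to $P_{III}$, $P_V$ and $P_{VI}$. They do not treat $P_I$ and $P_{II}$, and they leave open whether $P_I$ has a Lax pair of the required kind.

The aim of this paper is to construct an integral for every Painlev\'e equation and to describe its level curves. No Lax pair is used. The argument has the form
$$
\fbox{$p$-curvature}\ \Longrightarrow\ \fbox{regular function on $U$}\ \Longrightarrow\ \fbox{Halphen pencil of index $p$}.
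$$
Let $v$ be the vector field of a Painlev\'e system with Hamiltonian $H(x,y,t)$. Its $p$-curvature is the vector field $v^p$, which has an explicit Hamiltonian in the $(x,y)$-plane. This function has poles on the curves $E_m$ that are added to the plane to obtain $U$. The poles can be removed by adding $p$-th powers. The result is
\begin{equation}\label{eq:intro}
J=v^{p-1}(yH_y-H)-y\,v^p(x)+\sum_m a_m h_m^{\,p},
\end{equation}
with one more term for three pairs of an equation and a small prime. Here $a_m$ is the residue of $y\,dx$ along $E_m$, and $h_m$ is a modification of $H$ with a pole only on $E_m$. The residues satisfy $\sum a_m=1$. This relation gives $J$ the polar divisor $pY$. Together with the residue theorem, it also shows that $Y$ itself does not move.

We proceed as follows. In \S\ref{sec:branch} we list the systems and their expansions along the curves $E_m$. In \S\ref{sec:pairs} we construct the pairs $(S,Y)$ in characteristic $p$ and prove a residue formula for complete curves in $U$. In \S\ref{sec:integral} we prove that $J$ is a regular first integral and that $v^p$ is the Hamiltonian vector field of $-J$ (Theorem \ref{thm:integral}). In \S\ref{sec:pencil} we show that $J$ is a genus one fibration for all values of the parameters (Theorem \ref{thm:pencil}). Its reducible fibers are the subject of \S\ref{sec:riccati}, where the conjecture of Joshi and Roffelsen is proved (Corollary \ref{cor:JR}) together with its analogue for all the other equations (Theorem \ref{thm:riccati}). In \S\ref{sec:solutions} we deduce that the solutions in characteristic $p\geq5$ are algebraic and finite in number, with one exceptional family (Theorem \ref{thm:solutions}). Examples are given in \S\ref{sec:examples}.

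Let us indicate what we take from earlier work. The surfaces are those of Okamoto \cite{O1} and Sakai \cite{Sak}, and the Hamiltonians are essentially those of \cite{KNY}. Over $\C$, the functions $h_m$ are logarithmic derivatives of Okamoto's $\tau$-functions \cite{O2}. That a non-constant regular function on $S-Y$ produces a genus one fibration was shown over $\C$ by Saito, Takebe and Terajima \cite[Proposition 1.3]{STT}. The relation between $(-2)$-curves and Riccati solutions over $\C$ was established in \cite{Sak} and \cite{ST}. For Halphen pencils in arbitrary characteristic, see \cite{CaD}.

The fact that the $p$-th power of a Hamiltonian vector field is Hamiltonian belongs to the theory of restricted Poisson structures of Bezrukavnikov and Kaledin \cite{BK}, and Lemma \ref{lem:D} is a time-dependent form of it. The $p$-curvature of isomonodromy foliations with regular singularities, which include $P_{VI}$, has been computed in cohomological terms by Lam and Litt \cite{LL1}, \cite{LL2}. The map $J$ is an analogue of the Hitchin map of \cite{LP}. For the $q$-difference equation $qP_I$ over finite fields, level curves of genus one were conjectured in \cite{JR1}. We do not discuss $q$-difference equations here.

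\section{Painlev\'e Systems and their Branches}\label{sec:branch}

The Hamiltonians are listed in Table \ref{tab:ham}, where $T=t(t-1)$. The last two columns will be used in \S\ref{sec:pairs}. The parameter $a_0$ is always determined by
\begin{equation}\label{eq:sum}
a_0+a_1+\cdots=1 .
\end{equation}
For $P_I$ we put $a_0=1$, and for $P_{III}^{D_8}$ we put $a_0=0$, $a_1=1$.

\begin{table}[h]
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|c|}\hline
Type & Hamiltonian & $\fd$ & $r$\\ \hline
$P_I$ & $H=\frac12y^2-2x^3-tx$ & $4[\infty]$ & 9\\ \hline
$P_{II}$ & $H=\frac12y(y-2x^2-t)-a_1x$ & $4[\infty]$ & 8\\ \hline
$P_{III}^{D_8}$ & $tH=x^2y^2+xy+x+t/x$ & $2[0]+2[\infty]$ & 9\\ \hline
$P_{III}^{D_7}$ & $tH=x^2y^2+a_1xy+ty+x$ & $2[0]+2[\infty]$ & 8\\ \hline
$P_{III}^{D_6}$ & $tH=x^2y(y-1)+(a_1+a_2)xy+ty-a_2x$ & $2[0]+2[\infty]$ & 7\\ \hline
$P_{IV}$ & $H=xy(y-x-t)-a_1y-a_2x$ & $[0]+3[\infty]$ & 7\\ \hline
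$P_V$ & $tH=x(x-1)y(y+t)-a_1(x-1)y$ & $[0]+[1]+2[\infty]$ & 6\\
 & $\qquad-a_3xy+a_2tx$ & & \\ \hline
$P_{VI}$ & $TH=x(x-1)(x-t)y^2+a_3a_4x$ & $[0]+[1]+[t]+[\infty]$ & 5\\
 & $\qquad-\{(a_0-1)x(x-1)+a_1(x-1)(x-t)$ & & \\
 & $\qquad\qquad+a_2x(x-t)\}y$ & & \\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{}\label{tab:ham}
\end{table}

\begin{Assumption}
Throughout the paper $p$ is a prime. For $P_I$, $P_{II}$, $P_{III}^{D_7}$ and $P_{III}^{D_8}$ we assume $p\neq2$.
\end{Assumption}

Let $R$ be the polynomial ring over $\F_p$ in $t$ and the free parameters, with $t$ inverted for $P_{III}$ and $P_V$, and $T$ inverted for $P_{VI}$. Let $M$ be its field of fractions. We denote by $U_0$ the $(x,y)$-plane, with the line $x=0$ removed in the case $P_{III}^{D_8}$. Differential forms are taken relative to the parameters, so that $da_m=0$. Set
$$
X_G=G_y\frac{\partial}{\partial x}-G_x\frac{\partial}{\partial y},\qquad
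v=\frac{\partial}{\partial t}+X_H,\qquad \lambda=y\,dx-H\,dt .
$$
The Painlev\'e vector field $v$ is characterized by $v(t)=1$ and $i_v\,d\lambda=0$.

\begin{Definition}
The \emph{$m$-th branch} of a Painlev\'e system is the embedding $M(x,y)\subset M(u,z)$ given in row $m$ of Table \ref{tab:branch}. It is \emph{ramified} if $x$ is a function of $u^2$. A function is \emph{regular along the branch} if its image has no pole along $u=0$.
\end{Definition}

{\footnotesize
\renewcommand{\arraystretch}{1.55}
\setlength{\tabcolsep}{3.5pt}
\begin{longtable}{|l|c|l|l|l|l|l|}\hline
Type & $m$ & $x$ & $y$ & $\varphi_m$ & $\kappa_m$ & $h_m-H$\\ \hline
\endhead
$P_I$ & 0 & $u^{-2}$ & $-2u^{-3}-\frac12(tu+u^2+zu^3)$ & $-\frac{4}{5u^5}-\frac tu$ & $1$ & $0$\\ \hline
$P_{II}$ & 0 & $1/u$ & $2x^2+t-a_0u-zu^2$ & $\frac23x^3+tx$ & $-1$ & $0$\\
 & 1 & $1/u$ & $-a_1u-zu^2$ & $0$ & $1$ & $x$\\ \hline
$P_{III}^{D_8}$ & 0 & $-tu^2$ & $(u^{-1}+\frac12zu)/x$ & $-2/u$ & $1/t$ & $0$\\
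 & 1 & $-u^{-2}$ & $(u^{-1}-\frac12(1+zu))/x$ & $2/u$ & $-1/t$ & $-xy/t$\\ \hline
$P_{III}^{D_7}$ & 0 & $u$ & $-t/u^2+a_0/u+z$ & $t/u$ & $-1$ & $0$\\
 & 1 & $-u^{-2}$ & $(u^{-1}-\frac12(a_1+zu))/x$ & $2/u$ & $-1/t$ & $-xy/t$\\ \hline
$P_{III}^{D_6}$ & 0 & $u$ & $-t/u^2+a_0/u+z$ & $t/u$ & $-1$ & $0$\\
 & 1 & $1/u$ & $1-a_1u-zu^2$ & $x$ & $-1/t$ & $-xy/t$\\
 & 2 & $1/u$ & $-a_2u-zu^2$ & $0$ & $1/t$ & $x(1-y)/t$\\ \hline
$P_{IV}$ & 0 & $1/u$ & $x+t-a_0u-zu^2$ & $\frac12x^2+tx$ & $-1$ & $0$\\
 & 1 & $u$ & $a_1/u+z$ & $0$ & $a_1$ & $y$\\
 & 2 & $1/u$ & $-a_2u-zu^2$ & $0$ & $1$ & $x$\\ \hline
$P_V$ & 0 & $1/u$ & $-t-a_0u-zu^2$ & $-tx$ & $1$ & $0$\\
 & 1 & $u$ & $a_1/u+z$ & $0$ & $-a_1/t$ & $(x-1)y/t$\\
 & 2 & $1/u$ & $-a_2u-zu^2$ & $0$ & $-1$ & $-x$\\
 & 3 & $1+u$ & $a_3/u+z$ & $0$ & $a_3/t$ & $xy/t$\\ \hline
$P_{VI}$ & 0 & $t+u$ & $a_0/u+z$ & $0$ & $a_0$ & $0$\\
 & 1 & $u$ & $a_1/u+z$ & $0$ & $\frac{a_1}{t-1}$ & $-\frac{(x-1)y}{t-1}$\\
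 & 2 & $1+u$ & $a_2/u+z$ & $0$ & $-a_2/t$ & $-xy/t$\\
 & 3 & $1/u$ & $-a_3u-zu^2$ & $0$ & $\frac{a_3-a_4}{T}$ & $-\frac{x((x-1)y+a_4)}{T}$\\
 & 4 & $1/u$ & $-a_4u-zu^2$ & $0$ & $\frac{a_4-a_3}{T}$ & $-\frac{x((x-1)y+a_3)}{T}$\\ \hline
\caption{}\label{tab:branch}
\end{longtable}}

A ramified branch is a separable extension of degree two, and the other branches are isomorphisms. The function $\varphi_0$ has $p$ in a denominator in three cases,
\begin{equation}\label{eq:special}
(P_I,\ p=5),\qquad (P_{II},\ p=3),\qquad (P_{IV},\ p=2).
\end{equation}
In these cases $d\varphi_0$ denotes the closed form obtained by differentiating first and then reducing modulo $p$.

\begin{Lemma}\label{lem:branch}
Along the $m$-th branch the following hold.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:lambda}
\lambda=d\varphi_m+a_m\frac{du}{u}+z\,du-H_m\,dt,
\end{equation}
where $H_m\in R[u,z]$ and $H_m|_{u=0}-\kappa_mz\in R$.
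\item The vector field $v$ preserves $R[u,z]$, and $v(u)|_{u=0}=\kappa_m$.
\item The function $h_m-v(u)/u$ and the functions $h_l$, $l\neq m$, are regular.
\end{enumerate}
\end{Lemma}

\begin{proof}
Formula (\ref{eq:lambda}) holds with $H_m=H+\partial_t\varphi_m-y\,\partial_tx$, where the derivatives are taken at fixed $u$. The assertion on $H_m$ is a substitution in each row. For example, for $P_I$ we find $H=u^{-1}+z+O(u)$ and $\partial_t\varphi_0=-u^{-1}$. For $P_{IV}$ and $m=0$ we find
$$
H=-(a_0+a_1+a_2)u^{-1}-z-(a_0+a_1)t+O(u),\qquad \partial_t\varphi_0=u^{-1},
$$
and the poles cancel by (\ref{eq:sum}).

By (\ref{eq:lambda}), $d\lambda=dz\wedge du-dH_m\wedge dt$. Hence $v(u)=\partial H_m/\partial z$ and $v(z)=-\partial H_m/\partial u$, which proves (2).

The formula for $H_m$ shows that $H=h_0$ has polar part $\kappa_0/u$ along branch $0$ and is regular along the other branches. For $l\neq0$, one reads from the table that $h_l-H$ has polar part $-\kappa_0/u$ along branch $0$, has polar part $\kappa_l/u$ along branch $l$, and is regular along the remaining branches. This proves (3).
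\end{proof}

\section{Okamoto--Painlev\'e Pairs in Characteristic $p$}\label{sec:pairs}

\noindent{\bf Construction of the surfaces}
\medskip

Let $\fd$ be the divisor of degree four on the $x$-line $\BP^1$ given in Table \ref{tab:ham}. Let $\pi:\Sigma\to\BP^1$ be the total space of $\Omega^1_{\BP^1}(\fd)$, completed by a section $D_0$ at infinity. Then $D_0^2=-2$. At a point $c$ of multiplicity $n$ in $\fd$ we use the coordinate $\xi=x-c$ or $\xi=1/x$, and the fiber coordinate $\eta$ defined by $y\,dx=\eta\,d\xi/\xi^n$. The relative two form $\omega=dy\wedge dx$ has divisor $-2D_0-\pi^*\fd$.

If $c\neq\infty$ carries an unramified branch, we add the \emph{trivial branch} $x=c+u$, $y=z$, and give it the residue $0$. Then every point of $\fd$ carries either two unramified branches or one ramified branch. Setting $z=0$ in a branch gives a smooth curve germ on $\Sigma-D_0$. It is transversal to the fiber in the unramified case, and simply tangent to it in the ramified case. We blow up as follows.
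\begin{enumerate}
\item[(a)] If $n=1$, we blow up the point of one branch, and then the point of the other branch on the strict transform of the fiber. A trivial branch is taken first. The $\eta$-coordinates of the two points are the two residues, so the points may coincide for special parameters.
\item[(b)] If $n\geq2$ and there are two branches, they meet the fiber at distinct points for all values of $(a,t)$. We blow up $n$ times along each germ.
\item[(c)] If the branch is ramified, then $n\geq2$, and we blow up $2n$ times along its germ.
\end{enumerate}
These eight blowings-up along sections give a smooth projective family $\cS\to\Spec R$. Let $\cY$ be the polar divisor of $\omega$, and put $\cU=\cS-\cY$. The same construction works over $\Z$, or over $\Z[1/2]$ for the four types where $p=2$ is excluded.

We write $(S,Y)$ and $U$ for the fibers over a point $(a,t)$ of $\Spec R$ with values in an algebraically closed field $k$. Let $E_m$ be the total transform of the last exceptional curve of the $m$-th branch.

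\begin{Proposition}\label{prop:pair}
For every $(a,t)$ we have the following.
\begin{enumerate}
\item The divisor of $\omega$ is $-Y$. The support of $Y$ is a tree of $r$ smooth rational $(-2)$-curves $Y_i$, and $D_0$ has multiplicity two in $Y$. In particular
$$
Y\cdot Y_i=0,\qquad Y\cdot E_m=1 .
$$
\item $U_0\subset U$, and $U-U_0$ is the union of the curves $E_m\cap U$.
\item Except when the two points in {\rm (a)} coincide, $E_m$ is irreducible, and $(u,z)$ are \'etale coordinates near $E_m\cap U=\{u=0\}$.
\end{enumerate}
\end{Proposition}

Thus $(S,Y)$ is a generalized rational Okamoto--Painlev\'e pair in the sense of \cite{STT}, defined over $k$.

\begin{proof}
For an unramified branch, $\omega$ has poles of orders $n-1,\dots,1,0$ on the successive exceptional curves. For a ramified branch the orders are $n-1,2n-2,2n-3,\dots,1,0$. Each exceptional curve of positive order is blown up exactly once afterwards. Each fiber over $\fd$ is blown up twice, and $D_0$ is not touched. This proves (1); the intersection numbers follow by adjunction.

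Blowing up along a trivial branch restores the line $x=c$ of the $(x,y)$-plane, and the later centers do not lie on this affine line. This gives (2).

For an unramified branch, $(u,z)$ is the usual chart of the last blowing-up. For a ramified branch, write the germ as $\xi=\xi_0(\eta)$. The last chart has coordinates $(\eta,\zeta)$, where $\xi=\xi_0(\eta)+\zeta\eta^{2n}$. The branch has the form
$$
\xi=c_1u^2,\qquad \eta=\eta_0(u)+c_2zu^{2n-1},\qquad \eta_0(u)=c_3u+O(u^2),
$$
with units $c_i\in R$. Since $p\neq2$ and $n\geq2$, we get $\zeta=c_4z+O(u)$ with a unit $c_4$. This proves (3).
\end{proof}

\begin{Corollary}\label{cor:regular}
A regular function on $U_0\times\Spec R$ which is regular along all branches is regular on $\cU$. The vector field $v$ is regular on $\cU$.
\end{Corollary}

\begin{proof}
Since $\cU$ is smooth, it is enough to consider prime divisors. A prime divisor which does not dominate $\Spec R$ is a union of fibers, because the fibers are irreducible. It therefore meets $U_0\times\Spec R$. The dominating prime divisors outside $U_0\times\Spec R$ are the curves $E_m$ of the generic fiber. Now apply Proposition \ref{prop:pair}(3) and Lemma \ref{lem:branch}(2).
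\end{proof}

\medskip
\noindent{\bf The residue formula}
\medskip

Let $Q\subset\Pic(S)$ be the orthogonal complement of the components of $Y$. It has rank $10-r$, does not depend on $(a,t)$, and contains the class $\delta$ of $Y$. Define
\begin{equation}\label{eq:chi}
\chi:Q\longrightarrow k,\qquad \chi(\beta)=\sum_m(\beta\cdot E_m)\,a_m .
\end{equation}
By (\ref{eq:sum}) we have $\chi(\delta)=1$. For $P_{III}^{D_8}$ we have $Q=\Z\delta$. For the other types and generic parameters, the complement of the curves $Y_i$ and $E_m$ is $\BA^2$, so their classes form a basis of $\Pic(S)$. Hence $Q$ has a basis $\{\alpha_m\}$ such that
\begin{equation}\label{eq:basis}
\alpha_m\cdot E_m=1,\qquad \alpha_m\cdot E_l=0\quad(l\neq m),\qquad \chi(\alpha_m)=a_m .
\end{equation}

\begin{Lemma}\label{lem:residue}
If $\Gamma\subset U$ is a complete curve, then $\chi(\Gamma)=0$.
\end{Lemma}

\begin{proof}
We may assume that $\Gamma$ is irreducible. We include the trivial branches in the sum (\ref{eq:chi}), which does not change it.

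Suppose that $\Gamma$ lies in a fiber of $\pi$. Then two points in (a) coincide, and $\Gamma=E-E'$, where $E$ and $E'$ are the two exceptional divisors. Their residues are equal, so $\chi(\Gamma)=0$.

Otherwise, pull $y\,dx$ back to the normalization of $\Gamma$. Since $\Gamma$ does not meet $D_0$, all poles lie over $\fd$. Consider a point $P$ over a curve $E_m$ as in Proposition \ref{prop:pair}(3). Near $P$, the form $y\,dx$ is the sum of $a_m\,du/u$, a regular form, and a linear combination of forms $u^{-j}du$ with $j\geq2$. The residue of the pull-back of $u^{-j}du$ is a universal expression with integer coefficients in the Taylor coefficients of $u$ and the inverse of the leading one. It vanishes in characteristic zero, and hence in every characteristic. So the residue at $P$ is $a_m\operatorname{ord}_P(u)$, and the points over $E_m$ contribute $a_m(\Gamma\cdot E_m)$.

It remains to consider a fiber on which the two points in (a) coincide, with common residue $b$. There $y\,dx=\eta\,d\xi/\xi$, and $\eta=b$ at all points of $\Gamma$ over $\xi=0$. These points contribute $b\,(\Gamma\cdot\pi^*c)$. This equals $b\,\Gamma\cdot(E+E')$, because $\pi^*c-E-E'$ is a component of $Y$.

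Thus $\chi(\Gamma)$ is the sum of all residues, which is zero.
\end{proof}

\section{The $p$-curvature and the First Integral}\label{sec:integral}

The operator $v^p$ is a derivation with $v^p(t)=0$. It is therefore a vector field along the fibers of $\cU\to\Spec R$. For a rational one form $\theta$ we set
$$
\cD(\theta)=v^{p-1}(\theta(v))-\theta(v^p).
$$
The operator $\cD$ is linear over the functions killed by $v$. These include the parameters and all $p$-th powers.

\begin{Lemma}\label{lem:D}
\begin{enumerate}
\item For a rational function $f\neq0$,
$$
\cD(df)=0,\qquad \cD(df/f)=-(v(f)/f)^p,\qquad \cD(f^{p-1}df)=-v(f)^p .
$$
\item The function $I=\cD(\lambda)=v^{p-1}(yH_y-H)-y\,v^p(x)$ satisfies $v(I)=0$ and $v^p=-X_I$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first formula in (1) is clear. Put $g=v(f)/f$, so that $f^{-1}\circ v\circ f=v+g$ as operators. Jacobson's identity $(v+g)^p=v^p+g^p+v^{p-1}(g)$, applied to the function $1$, gives $v^p(f)/f=g^p+v^{p-1}(g)$. This is the second formula. Multiplying it by $f^p$ gives the third.

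The Lie derivative $L_v$ is a derivation of the de Rham algebra which commutes with $d$. So is $(L_v)^p$, and therefore $(L_v)^p=L_{v^p}$. Since $i_v\,d\lambda=0$, we have $L_v\lambda=d(\lambda(v))$. Hence
$$
d\bigl(v^{p-1}(\lambda(v))\bigr)=L_{v^p}\lambda=d(\lambda(v^p))+i_{v^p}\,d\lambda ,
$$
that is, $dI=i_{v^p}\,d\lambda$. Evaluating on $v$ gives $v(I)=0$. The coefficients of $dx$ and $dy$ give $I_x=v^p(y)$ and $I_y=-v^p(x)$.
\end{proof}

Lemma \ref{lem:D} holds for any Hamiltonian. The special feature of the Painlev\'e systems is that the poles of $I$ on $\cU$ can be removed.

\begin{Definition}
Put $\epsilon=4x^5$, $y^3$, $x^2y^2$ respectively in the three cases (\ref{eq:special}), and $\epsilon=0$ otherwise. We define
$$
J=I+\sum_m a_mh_m^{\,p}+\epsilon .
$$
\end{Definition}

\begin{Theorem}\label{thm:integral}
The function $J$ has the following properties.
\begin{enumerate}
\item $v(J)=0$ and $v^p=-X_J$.
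\item $J$ is regular on $\cU$.
\item $J-H^p$ has degree at most $p+1$ in $y$. In particular, for every $(a,t)$, the function $J$ has degree exactly $2p$ in $y$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The difference $J-I$ is a linear combination of $p$-th powers with coefficients that are constant in $x,y,t$. So (1) follows from Lemma \ref{lem:D}(2).

For (2), note that $J$ is regular on $U_0\times\Spec R$. By Corollary \ref{cor:regular} it is enough to consider the branches. Apply $\cD$ to (\ref{eq:lambda}). Since $v$ preserves $R[u,z]$, the function $\cD(z\,du-H_m\,dt)$ is regular. Writing $\equiv$ for equality modulo functions that are regular along the $m$-th branch, we obtain from Lemma \ref{lem:D}(1) and Lemma \ref{lem:branch}(3)
$$
I\equiv\cD(d\varphi_m)-a_m\Bigl(\frac{v(u)}{u}\Bigr)^p,\qquad
\sum_l a_lh_l^{\,p}\equiv a_m\Bigl(\frac{v(u)}{u}\Bigr)^p .
$$
Hence $J\equiv\cD(d\varphi_m)+\epsilon$. Outside the cases (\ref{eq:special}) both terms vanish.

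In the cases (\ref{eq:special}), put $f=1/u$ on branch $0$. Then $d\varphi_0$ is the sum of an exact form and $c\,f^{p-1}df$, with $c=-4,2,1$ respectively. So $\cD(d\varphi_0)=-c\,v(f)^p$. Here $\kappa_0=\pm1$ and $f\equiv\kappa_0H$, so $v(f)\equiv\kappa_0v(H)=\kappa_0H_t$. In each of the three cases $\epsilon=c\,(\kappa_0H_t)^p$, and thus $J\equiv0$ along branch $0$. Along the other branches $\varphi_m=0$, and $H_t=v(H)$ is regular because $H$ is. This proves (2).

Since $H$ is quadratic in $y$, the operator $v$ raises the degree in $y$ by at most one. So $I$ has degree at most $p+1$. By (\ref{eq:sum}),
$$
\sum_m a_mh_m^{\,p}=H^p+\sum_m a_m(h_m-H)^p ,
$$
and the last sum and $\epsilon$ have degree at most $p$. Finally, $p+1<2p$, and the coefficient of $y^2$ in $H$ is a non-zero polynomial in $x$ for every $(a,t)$.
\end{proof}

\section{From the First Integral to a Halphen Pencil}\label{sec:pencil}

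\begin{Theorem}\label{thm:pencil}
Let $(a,t)$ be any point of $\Spec R$ with values in an algebraically closed field $k$.
\begin{enumerate}
\item $J$ extends to a morphism $J:S\to\BP^1$ with $J^*(\infty)=pY$.
\item This morphism is a relatively minimal fibration by curves of arithmetic genus one, and $pY$ is its only multiple fiber. For $p\geq5$ the general fiber is smooth.
\item $H^0(U,\cO_U)=k[J]$.
\item The $p$-curvature $v^p$ is not identically zero on $U$. Its zero scheme is the critical scheme of $J|_U$.
\end{enumerate}
\end{Theorem}

In other words, the level curves of $J$ form a Halphen pencil of index $p$.

\begin{proof}
By Theorem \ref{thm:integral}, $J$ is non-constant, and its polar divisor $P$ is supported on $Y$. Its divisor of zeros is linearly equivalent to $P$ and has no component in common with $P$. Hence $P\cdot Y_i\geq0$ for all $i$. As $P\cdot Y=0$, all these numbers vanish.

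By Zariski's lemma, the intersection form on the span of the $Y_i$ is negative semi-definite with kernel spanned by $Y$. So $P$ is a rational multiple of $Y$. Along $D_0$, the function $J$ has a pole of order $2p$, and $Y$ has multiplicity two. Therefore $P=pY$. Since $P^2=0$, the pencil has no base points. This proves (1).

We claim that there is no complete effective divisor $C$ in $U$ which is numerically equivalent to $Y$. Indeed, for such a divisor Lemma \ref{lem:residue} would give $0=\chi(C)=\chi(\delta)=1$.

Let $S\to B\to\BP^1$ be the Stein factorization of $J$, and let $d$ be the degree of the second map. A general fiber $C$ of $S\to B$ lies in $U$ and is numerically equivalent to $(p/d)Y$. Since $Y\cdot E_0=1$, the number $p/d$ is an integer. By the claim it is not $1$, so $d=1$. In the same way, a finite fiber of the form $dC$ must have $d=1$.

We have $K_S\cdot\Gamma=-Y\cdot\Gamma=0$ for every component $\Gamma$ of a fiber. So the fibration is relatively minimal of arithmetic genus one. Quasi-elliptic fibrations exist only in characteristics $2$ and $3$ (cf.\ \cite[Chapter V]{CoD}). This proves (2). Assertion (3) follows from $J_*\cO_S=\cO_{\BP^1}$ and $U=J^{-1}(\BA^1)$.

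Since $k(J)$ is algebraically closed in $k(S)$, the function $J$ is not a $p$-th power, and so $dJ\neq0$ on $U$. As $\omega$ is non-degenerate on $U$ and $v^p=-X_J$, we obtain (4).
\end{proof}

\section{Reducible Fibers and Riccati Equations}\label{sec:riccati}

We call $\beta\in Q$ a \emph{root} if $\beta^2=-2$. For $P_{II}$, $P_{III}^{D_6}$, $P_{IV}$, $P_V$ and $P_{VI}$, the roots form the affine root systems of types $A_1^{(1)}$, $(2A_1)^{(1)}$, $A_2^{(1)}$, $A_3^{(1)}$ and $D_4^{(1)}$ respectively. For the other three types there are no roots \cite{Sak}.

We need one result in characteristic zero (\cite[\S5]{Sak}; see also \cite{ST}):
\begin{itemize}
\item[($*$)] \emph{Over $\C$, if the period of $\omega$ on a root $\beta$ vanishes, then $\beta$ or $-\beta$ is effective.}
\end{itemize}
Since $\omega=d(y\,dx)$, formula (\ref{eq:lambda}) shows that this period is $\pm2\pi i\,\chi(\beta)$. By the Lefschetz principle, ($*$) holds over any algebraically closed field of characteristic zero, with the hypothesis $\chi(\beta)=0$.

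\begin{Theorem}\label{thm:riccati}
Let $(a,t)$ be as in Theorem \ref{thm:pencil}.
\begin{enumerate}
\item The map $J:U\to\BA^1$ has a reducible fiber if and only if $\chi(\beta)\in\F_p$ for some root $\beta$. This condition does not involve $t$.
\item Every component of a reducible fiber belongs to a family of smooth rational curves over the $t$-line which is invariant under $v$. On this family the Painlev\'e system is a Riccati equation.
\item All other fibers of $J|_U$ are reduced and irreducible.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $\beta$ is a root, so is $\beta+n\delta$, and $\chi(\beta+n\delta)=\chi(\beta)+n$. So the condition in (1) means that $\chi$ vanishes on some root.

Let $\Gamma\subset U$ be a component of a reducible fiber. Then $\Gamma^2<0$ and $K_S\cdot\Gamma=0$, so $\Gamma$ is a smooth rational $(-2)$-curve. Its class is a root, and $\chi(\Gamma)=0$ by Lemma \ref{lem:residue}.

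Conversely, let $\beta=\sum d_m\alpha_m$ be a root with $\chi(\beta)=0$. The $d_m$ are not all divisible by $p$, since $\beta^2=-2$. They are not all congruent to one non-zero residue class, since $\sum d_ma_m=0$ and $\sum a_m=1$. So these two linear equations are independent modulo $p$. Hence $(a,t)$ lifts to a point over the Witt ring $W(k)$ which satisfies both of them. By ($*$) and semicontinuity, $\beta$ or $-\beta$ is the class of an effective divisor $G$ on $S$.

Write $G=G'+G''$, where $G''$ is supported on $Y$ and $G'$ contains no component of $Y$. As $G'\cdot Y=0$, the divisor $G'$ lies in $U$. Then $G''\cdot Y_i=0$ for all $i$, so $G''$ is a multiple of $Y$ and $G'^2=-2$. Since $G'$ is supported in fibers of $J|_U$, one of these fibers is reducible. This proves (1).

For (2), keep $a$ fixed, and apply the argument just given to the class of $\Gamma$ over the algebraic closure of $K=k(t)$, with $t$ transcendental. Comparing degrees with respect to a relatively ample class, we see that the class of $\Gamma$, and not its negative, is effective there. Any effective representative specializes to $\Gamma$, which is the only effective divisor in its class. So the representative $\Gamma_K$ is unique, is defined over $K$, and is a smooth rational $(-2)$-curve in $U$. By Tsen's theorem $\Gamma_K\simeq\BP^1_K$.

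Let $\mathcal J$ be the ideal sheaf of $\Gamma_K$. The composite $\mathcal J\xrightarrow{\,v\,}\cO\to\cO_{\Gamma_K}$ is $\cO$-linear, so it is a section of the normal bundle $\cO_{\BP^1}(-2)$. It is therefore zero. Thus $v$ induces a regular derivation of $\cO_{\BP^1_K}$ which extends $\partial/\partial t$. Such a derivation is a Riccati equation.

Assertion (3) follows from Theorem \ref{thm:pencil}(2).
\end{proof}

In particular, for $P_I$, $P_{III}^{D_7}$ and $P_{III}^{D_8}$, every level curve of $J$ on $U$ is integral.

\medskip
\noindent{\bf The conjecture of Joshi and Roffelsen}
\medskip

The system $P_{IV}$ of Table \ref{tab:ham} is that of \cite{JR2}, whose variables $f,g,\alpha_1,\alpha_2$ are our $x,y,a_1,a_2$. We use the following properties of their integral $\cI_p$ \cite[Theorem 2.2]{JR2}. It is a polynomial in $x,y,a_1,a_2,t$ over $\F_p$. It has degree $2p$ in $y$, with leading term $x^py^{2p}$. It is invariant under the translations $T_j:a_j\mapsto a_j+1$, $j=1,2$, which act by
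\begin{align*}
T_1(x)&=\frac{(a_1+a_2)x}{a_1-xy}-x+y-t-\frac{a_1}{x}, & T_1(y)&=\frac{(a_2+xy)x}{a_1-xy},\\
T_2(y)&=\frac{(a_1+a_2)y}{a_2+xy}+x-y+t+\frac{a_2}{y}, & T_2(x)&=\frac{(a_1-xy)y}{a_2+xy}.
\end{align*}

\begin{Lemma}\label{lem:compare}
For $P_{IV}$ and every prime $p$, we have $\cI_p-J\in\F_p[a_1,a_2,t]$.
\end{Lemma}

\begin{proof}
We first show that $\cI_p$ is regular along the three branches. On branch $2$ we have $xy=-a_2-zu$, and $T_1(x)$, $T_1(y)$ are regular. On branch $1$ we have $xy=a_1+zu$, and $T_2(x)$, $T_2(y)$ are regular. By invariance, $\cI_p$ is regular along these two branches. On branch $0$ we have
$$
T_1(x)=-(a_1+1)u+O(u^2),\qquad T_1(y)=-u^{-1}+O(1).
$$
So $T_1(x)$ is a uniformizer, and $T_1(y)-(a_1+1)/T_1(x)$ is regular. This is an expansion of the form of branch $1$ for the shifted parameter. Hence $\cI_p$ is regular along branch $0$ as well.

By Corollary \ref{cor:regular} and Theorem \ref{thm:pencil}(3) at the generic point of $\Spec R$, the function $\cI_p$ is a polynomial in $J$. Comparing leading terms in $y$ gives the assertion.
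\end{proof}

\begin{Corollary}\label{cor:JR}
Let $p$ be any prime, and let $a_1,a_2,t$ belong to a field of characteristic $p$. Put $a_0=1-a_1-a_2$. The level curves of $\cI_p$ on $U$ are complete curves of arithmetic genus one. One of them is geometrically reducible if and only if one of $a_0,a_1,a_2$ lies in $\F_p$. Every component of a reducible level curve comes from a reduction of $P_{IV}$ to a Riccati equation.

In particular, if $a_0,a_1,a_2\notin\F_p$, then $\cI_p-c$ is an absolutely irreducible polynomial in $x,y$ for every constant $c$.
\end{Corollary}

\begin{proof}
By Lemma \ref{lem:compare} and Theorems \ref{thm:pencil} and \ref{thm:riccati}, we only have to list the roots. Let $s$ be the class of the section $y=0$ of $\Sigma$, so that $s^2=2$ and $s\cdot D_0=0$. Let $e$ be the exceptional class of the trivial branch at $x=0$. Let $b$ and $b'$ be the sums of the three exceptional classes of branches $0$ and $2$ respectively. The basis (\ref{eq:basis}) is
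$$
\alpha_0=s-e-b,\qquad \alpha_1=e-E_1,\qquad \alpha_2=s-e-b' .
$$
We have $\alpha_m^2=-2$, $\alpha_l\cdot\alpha_m=1$ for $l\neq m$, and $\alpha_0+\alpha_1+\alpha_2=\delta$. So the roots are the classes $\pm\alpha_m+n\delta$, on which $\chi$ takes the values $\pm a_m+n$.
\end{proof}

This proves the conjecture of \cite[\S4]{JR2}.

\section{Solutions in Characteristic $p$}\label{sec:solutions}

In this section $p\geq5$, the parameters lie in an algebraically closed field $k$, and $K=k(t)$. Put $N=11-r$. Its values are given in Table \ref{tab:N}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}\hline
Type & $P_I$ & $P_{III}^{D_8}$ & $P_{II}$ & $P_{III}^{D_7}$ & $P_{III}^{D_6}$ & $P_{IV}$ & $P_V$ & $P_{VI}$\\ \hline
$N$ & 2 & 2 & 3 & 3 & 4 & 4 & 5 & 6\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{}\label{tab:N}
\end{table}

\begin{Theorem}\label{thm:solutions}
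Exclude the case of $P_{VI}$ with all $a_m\in\F_p$. Let $Z\subset U_K$ be the critical scheme of $J$.
\begin{enumerate}
\item $Z$ is finite of length $N$ over $K$.
\item Let $L$ be a separable closure of $K$, or a field $k((t-t_0))$ with $t_0\in k$. Every solution of the Painlev\'e system in $L$ is a point of $Z$. Hence there are at most $N$ solutions in $L$, and each is algebraic of degree at most $N$ over $K$.
\item If $p\geq7$, then every point of $Z$ is separable over $K$ and is a solution with values in $U$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For (1) we work over $\overline K$. By Theorem \ref{thm:pencil}, $J$ is an elliptic fibration with no multiple fiber over $\BA^1$. We show that these fibers are reduced.

A non-reduced, non-multiple Kodaira fiber has at least five components, and their classes are linearly independent in $Q$. Since $Q$ has rank $10-r\leq5$, such a fiber can only be of type $I_0^*$, and the equation must be $P_{VI}$. Its components then generate a lattice of type $D_4$ in $Q/\Z\delta$. This quotient is itself of type $D_4$, so they generate all of it. By Lemma \ref{lem:residue}, $\chi(Q)\subset\F_p$. By (\ref{eq:basis}), this is the excluded case.

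Thus $Z$ is finite. Since $p\geq5$, an elliptic fibration has no Swan conductors. So the Euler number $e(S)=12$ is the sum of the Euler numbers of the fibers \cite[Chapter V]{CoD}. Also, by Deligne's Milnor formula \cite{D}, the Euler number of a reduced fiber is the length of the critical scheme on it. As $Y$ is a tree of $r$ rational curves, $e(Y)=r+1$. The length of $Z$ is therefore $12-(r+1)=N$.

On each field $L$ in (2) we have $(d/dt)^p=0$. Hence $v^p(x)$ and $v^p(y)$ vanish on every solution in $L$. By Theorem \ref{thm:pencil}(4), the solution is a point of $Z$.

For (3), note that the ideal of $Z$ is generated by the functions $v^p(f)$, where $f$ runs over local regular functions. Since $v$ commutes with $v^p$, this ideal is stable under $v$. So $v$ acts on the $K$-algebra $A=\cO(Z)$, which has dimension at most $6<p$. If $f\in A$ is nilpotent, then $f^6=0$, and
$$
0=v^6(f^6)\equiv6!\,v(f)^6\pmod{fA}.
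$$
Hence $v(f)$ is nilpotent. Therefore $v$ induces a derivation of $A_{\rm red}$, and so of each residue field of $A$. These fields have degree less than $p$ over $K$ and are separable. The induced derivation is thus the unique extension of $d/dt$, which means that the point is a solution.
\end{proof}

\begin{Corollary}\label{cor:PI}
For every prime $p\geq7$, the equation $x''=6x^2+t$ has a solution of degree at most two over $\overline{\F}_p(t)$. It has at most two solutions in a separable closure of this field.
\end{Corollary}

\begin{proof}
The scheme $Z$ is non-empty. No solution lies on $E_0$, because $v(u)=1$ there. So every point of $Z$ lies in the $(x,y)$-plane.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{Example}[$P_I$, $p=3$]
Here $v(x)=y$ and $v(y)=t$, so that $v^3=\partial/\partial x$. We find $I=-y-t^2$ and
$$
J=H^3-y-t^2 .
$$
Along the branch, both $H^3$ and $y$ have polar part $u^{-3}$. The function $J$ has no critical point in the plane, and the equation has no Laurent series solution.
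\end{Example}

\begin{Example}[$P_I$, $p=5$]
This is one of the cases (\ref{eq:special}). We have $v^5(x)=ty+2x$ and
$$
v^4(yH_y-H)=3ty^2+x^5+2tx^3+t^2x+2 .
$$
The term $\epsilon=4x^5$ cancels $x^5$, and we obtain
$$
J=H^5-tH-2xy+2 .
$$
Along the branch, $H^5$, $-tH$ and $-2xy$ have polar parts $u^{-5}$, $-tu^{-1}$ and $4u^{-5}+tu^{-1}$ respectively. Their sum is zero modulo $5$.
\end{Example}

\begin{Example}[$P_I$, $p=7$]
One checks directly that
$$
x=\pm\sqrt t+t^{-2}
$$
satisfies $x''=6x^2+t$ modulo $7$. By Theorem \ref{thm:solutions}, these are the only separable algebraic solutions, and the bound $N=2$ is attained.
\end{Example}

\begin{Example}[$P_{IV}$, $p=2$]
We have $v(x)=x^2+tx+a_1$, $v(y)=y^2+ty+a_2$ and $yH_y-H=xy^2+a_2x$. Hence
$$
I=x^2y^2+a_2x^2+a_1y^2+a_1a_2+txy(x+y)+(t^2+1)xy+t(a_2x+a_1y).
$$
The first term is cancelled by $\epsilon$. The last three terms form the simplified integral $\hat{\cI}_2$ of \cite{JR2}, in agreement with Lemma \ref{lem:compare}.
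\end{Example}

\end{document}
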